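\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm,nohead]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\par\nopagebreak\smallskip}

\title{Real zeros of trigonometric polynomials with stationary coefficients:\\ the sharp regularity threshold and almost sure universality}
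\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cN_n$ be the number of zeros in a period of $\sum_{k\le n}a_k\cos(kx)+b_k\sin(kx)$, where $(a_k)$ and $(b_k)$ are independent copies of a stationary Gaussian sequence with spectral density $\psi$. Angst, Pautrel and Poly proved that
\[
\lim_{n\to+\infty}\frac{\E[\cN_n]}{n}=\frac{\lambda(\{\psi=0\})}{\pi\sqrt2}+\frac{2\pi-\lambda(\{\psi=0\})}{\pi\sqrt3}
\]
when $\psi$ has a H\"older derivative on an open set of full measure. We show that it is enough for $\psi$ to be differentiable at almost every point where it vanishes, and we allow a singular spectral component. The threshold is exact: the formula holds for every Lipschitz density, and fails for every weaker modulus of continuity. In particular it is false for general densities. We also identify the limit law of $\cN_n/n$, which is not a constant when $\psi$ vanishes on a set of positive measure. When $\psi>0$ almost everywhere, we prove with no other assumption that $\cN_n/n\to2/\sqrt3$ almost surely. The same almost sure limit holds without Gaussianity, for every regular stationary ergodic sequence with finite variance.
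\end{abstract}

\tableofcontents

\section{Introduction and statement of the results}

\subsection{Introduction}

We study the real zeros of
\begin{equation}\label{eq.model}
f_n(x):=\frac1{\sqrt n}\sum_{k=1}^n a_k\cos(kx)+b_k\sin(kx)=\frac1{\sqrt n}\,\Re\sum_{k=1}^nc_ke^{ikx},\qquad c_k:=a_k-ib_k,
\end{equation}
where the $a_k,b_k$ are real random variables. We write $\cN(f_n,I)$ for the number of zeros in $I$, with multiplicity, and $\cN_n:=\cN(f_n,[0,2\pi))$. All counts are set to zero for the null function. For independent Gaussian coefficients, the asymptotics $\E[\cN_n]\sim2n/\sqrt3$ goes back to Dunnage \cite{Dun66}. Flasche \cite{Fla17} extended it to centered i.i.d.\ coefficients with finite variance. Angst and Poly \cite{AP21} obtained the almost sure version for symmetric i.i.d.\ coefficients with a fourth moment.

\medskip
In the \emph{Gaussian model}, $(a_k)$ and $(b_k)$ are independent copies of a centered stationary Gaussian sequence with correlation function
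\[
\rho(k)=\int_\T e^{-iku}\mu(du),\qquad \mu=\psi\lambda+\mu_s .
\]
Here $\T=\R/2\pi\Z$, $\lambda$ is the Lebesgue measure, $\mu$ is a symmetric probability measure and $\mu_s$ is its singular part. The limit $2/\sqrt3$ persists if $\mu$ has a continuous density bounded from below \cite{ADP19}, whereas $\E[\cN_n]/n$ may diverge if $\mu$ has two atoms and nothing else \cite{Pau20}. The closest work to ours is that of Angst, Pautrel and Poly \cite{APP22}. Their main theorem states that
\begin{equation}\label{eq.formula}
\lim_{n\to+\infty}\frac{\E[\cN_n]}{n}=\ell(\psi):=\frac{\lambda(\{\psi=0\})}{\pi\sqrt2}+\frac{2\pi-\lambda(\{\psi=0\})}{\pi\sqrt3}
\end{equation}
if $\mu_s=0$ and $\psi$ is $\mathcal C^1$ with H\"older derivative on an open set of full measure. They prove the same for piecewise continuous densities whose zero set is a finite union of intervals and points. They obtain the limit $2/\sqrt3$ in expectation if $\log\psi\in L^{1+\eta}$, and almost surely if $\mu_s=0$ and $\psi$ has Besov regularity and a negative moment. Outside the Gaussian model, Angst, Nguyen and Poly \cite{ANP24} proved convergence in expectation for $m$-dependent arrays and for functions of Gaussian sequences, assuming $2+\eta$ moments and a spectral density bounded from below.

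\medskip
The right-hand side of \eqref{eq.formula} makes sense for every density, so one would like to know whether any regularity is needed. We show that some is, and we determine how much. In the universal regime, on the other hand, all the auxiliary hypotheses can be removed.

\medskip
As in \cite{AP21,APP22}, we write $\cN_n/n$ as an average of local counts at scale $1/n$. In those papers the difficult step is the uniform integrability of the local counts. We replace it by the following observation. The polynomial $f_n$ has at most $2n$ complex zeros per period, and the complex zeros of its local limits already have this maximal density. Fatou's lemma applied to the \emph{non-real} zeros therefore bounds the number of real zeros from above, and no small ball estimate is required.

\subsection{Main results and comments}

The first three theorems concern the Gaussian model. Consider the condition
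\begin{equation}\tag{H}\label{H}
\text{for almost every $x$ such that $\psi(x)=0$,}\qquad \mu([x-t,x+t])=O(t^2)\quad\text{as }t\to0,
\end{equation}
where the implied constant may depend on $x$.

\begin{thm}\label{thm.main}
Assume \eqref{H}. Then $\liminf_n\E[\cN_n]/n\ge\ell(\psi)$, and the following hold.
\begin{enumerate}
\item The limit \eqref{eq.formula} holds if and only if $\psi>0$ almost everywhere or $\rho(n)\to0$.
\item If $\lambda(\{\psi=0\})>0$ and $\rho(n)\to0$, then $\cN_n/n$ converges in distribution to the random variable \eqref{eq.law} below, which is not constant.
\end{enumerate}
\end{thm}

A non-negative function which is differentiable at one of its zeros $x$ is $o(|u-x|)$ near $x$. With the Riemann--Lebesgue lemma, this gives the following statement. It contains both versions of \eqref{eq.formula} proved in \cite{APP22}.

\begin{cor}
The limit \eqref{eq.formula} holds if $\mu_s=0$ and $\psi$ is differentiable at almost every point of $\{\psi=0\}$. This is the case if $\psi$ is Lipschitz, if $\psi$ has bounded variation, or if $\psi$ is any density whose zero set has a negligible boundary.
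\end{cor}

The Lipschitz class cannot be enlarged to any other modulus of continuity. Set
\[
U(\psi):=\frac{\lambda(\{\psi=0\})}{\pi}+\frac{2\pi-\lambda(\{\psi=0\})}{\pi\sqrt3}.
\]

\begin{thm}\label{thm.sharp}
Let $\varepsilon>0$.
\begin{enumerate}
\item Let $\omega$ be a concave increasing function with $\omega(t)\to\omega(0)=0$ and $\omega(t)/t\to+\infty$ as $t\to0$, and let $0<a<2\pi$. There is an even probability density $\psi$ such that
\[
|\psi(x)-\psi(y)|\le C\omega(|x-y|),\qquad |\lambda(\{\psi=0\})-a|<\varepsilon,
\]
and such that, for $\mu=\psi\lambda$, every point of $[2/\sqrt3,U(\psi)]$ is a limit point of $\E[\cN_n]/n$.
\item There is a continuous even probability density with $\lambda(\{\psi=0\})>2\pi-\varepsilon$ for which $\E[\cN_n]/n\to2/\sqrt3$.
\end{enumerate}
\end{thm}

Taking $\omega(t)\sim t\log(1/t)$, we see that \eqref{eq.formula} fails for a density which is H\"older of every order less than one. The second part shows that it may fail even when the limit exists.

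\medskip
Theorem \ref{thm.main} comes from an estimate valid for all spectral measures. Define
\[
V(x):=\int_\T\frac{\mu(du)}{|e^{ix}-e^{iu}|^2},\qquad
\theta_n(x):=\frac1{V(x)}\left|\int_\T\frac{e^{-inu}\mu(du)}{|e^{ix}-e^{iu}|^2}\right|\quad\text{if }V(x)<\infty .
\]
Up to negligible sets, the circle is the disjoint union of $\cP:=\{\psi>0\}$, $\cG:=\{V<\infty\}$ and a remainder $\cR$. With $G_1,G_2,G_3$ independent standard Gaussian variables, let
\[
\Phi(\theta):=2\,\Prob\left(G_1^2>\sqrt{1-\theta^2}\,(G_2^2-G_3^2)\right),\qquad 0\le\theta\le1 .
\]
This function is continuous and strictly increasing, and $\Phi(1)=2$. Moreover $\Phi(0)=\sqrt2$, because a coordinate of a uniform point of the two-dimensional sphere is uniform on $[-1,1]$.

\begin{thm}\label{thm.general}
For every spectral measure,
\[
\frac{\sqrt{17}}{8\pi}\lambda(\cR)-o(1)\le\frac{\E[\cN_n]}n-\frac{\lambda(\cP)}{\pi\sqrt3}-\frac1{2\pi}\int_\cG\Phi(\theta_n(x))\,dx\le\frac{\lambda(\cR)}\pi+o(1).
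\]
Moreover, $\lambda(\cR)=0$ if and only if \eqref{H} holds.
\end{thm}

\begin{rmk}
In particular $\limsup_n\E[\cN_n]/n\le U(\psi)$ for every $\mu$, and this bound is attained in Theorem \ref{thm.sharp}. In the other direction, Pirhadi \cite{Pir19,Pir21} conjectured that $2/\sqrt3$ is the least possible limit for dependent Gaussian coefficients. Theorem \ref{thm.main} proves this in the Gaussian model under \eqref{H}, singular measures included. Without \eqref{H} we only obtain $\liminf_n\E[\cN_n]/n\ge\sqrt{17}/4$, and we do not settle the conjecture.
\end{rmk}

We turn to almost sure universality, for which Gaussianity is not needed.

\begin{thm}\label{thm.as}
Assume one of the following.
\begin{description}
\item[(a)] The coefficients follow the Gaussian model and $\psi>0$ almost everywhere, $\mu_s$ being arbitrary.
\item[(b)] The sequence $(c_k)_{k\in\Z}$ is strictly stationary and ergodic, $0<\E|c_0|^2<\infty$, and $\E[c_0\,|\,\cF_{-\infty}]=0$, where $\cF_{-\infty}:=\bigcap_k\sigma(c_j,\,j\le k)$.
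\end{description}
Then almost surely, for every interval $I\subset[0,2\pi]$,
\[
\lim_{n\to+\infty}\frac{\cN(f_n,I)}n=\frac{\lambda(I)}{\pi\sqrt3}.
\]
Since $\cN_n\le2n$, the convergence also holds in every $L^p$, $p<\infty$.
\end{thm}

\begin{rmk}
Case (a) contains Theorems 1.3 and 1.4 of \cite{APP22}. By Theorem \ref{thm.main}, positivity is necessary for an almost sure constant limit when $\mu$ has a Lipschitz density. The hypothesis in (b) is the regularity condition of Peligrad and Wu \cite{PW10}. It covers all non-zero centered stationary sequences with finite variance that are strongly mixing, or causal functions of an i.i.d.\ sequence, or ergodic martingale differences. No independence between $(a_k)$ and $(b_k)$ is required. Even for i.i.d.\ coefficients, it removes the symmetry and the fourth moment assumed in \cite{AP21}.
\end{rmk}

Section \ref{sec.vanishing} proves Theorems \ref{thm.general}, \ref{thm.main} and \ref{thm.sharp}, in this order. Section \ref{sec.SZ} establishes an almost sure central limit theorem for stationary sequences, from which Theorem \ref{thm.as} is deduced in Section \ref{sec.nodal}. Two technical lemmas are proved in the Appendix.

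\section{Nodal asymptotics for a general spectral measure}\label{sec.vanishing}

\subsection{Preliminaries on real and non-real zeros}

Let $\cH$ be the space of entire functions which are real on $\R$, with the topology of locally uniform convergence. By the mean value inequality and Montel's theorem, random elements $g_n$ of $\cH$ are tight as soon as $\sup_n\E|g_n(z)|^2$ is locally bounded. Their limit is then determined by the finite dimensional marginals at rational points. We set
\[
g_{n,x}(z):=f_n(x+z/n).
\]
The function $\varphi(t):=\frac12(1-|t|/4\pi)_+$ satisfies $\int\varphi=2\pi$ and $\sum_{k\in\Z}\varphi(t+2\pi k)=1$. For $g\in\cH$, define the weighted counts
\[
N(g):=\sum_{t\in\R,\ g(t)=0}\varphi(t),\qquad N^*(g):=\sum_{z\notin\R,\ g(z)=0}\varphi(\Re z).
\]

\begin{lma}\label{lem.count}
The functional $N^*$ is lower semicontinuous at every $g\not\equiv0$, and $N$ is continuous at every $g$ whose real zeros are simple. For every real trigonometric polynomial $f_n$ of degree at most $n$,
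\begin{equation}\label{eq.count}
\frac{\cN_n}n=\frac1{2\pi}\int_\T N(g_{n,x})\,dx\le2-\frac1{2\pi}\int_\T N^*(g_{n,x})\,dx .
\end{equation}
\end{lma}

\begin{proof}
The first assertions follow from Hurwitz's theorem. As in \cite{IKM16}, a simple real zero stays real under perturbation because non-real zeros come in conjugate pairs. Each class modulo $2\pi$ of zeros $z$ of $f_n$ contributes $\frac1{2\pi}\int_\R\varphi(n(\Re z-x))dx=1/n$ to one of the two averages. There are at most $2n$ classes, with multiplicity.
\end{proof}

Let $\cS\in\cH$ be the centered stationary Gaussian process with covariance $\sinc(t-s)=\sin(t-s)/(t-s)$.

\begin{lma}\label{lem.sinc}
The real zeros of $\cS$ are almost surely simple, $\E N(\cS)=2/\sqrt3$ and $\E N^*(\cS)=2-2/\sqrt3$.
\end{lma}

\begin{proof}
The first two assertions are Bulinskaya's lemma and Rice's formula \cite{AW09}. By stationarity, $L(y):=\E\log|\cS(x+iy)|$ does not depend on $x$. The zero counting measure is $\frac1{2\pi}\Delta\log|\cS|$, so $L$ is convex and the mean of this measure is $\frac1{2\pi}dx\,L''(dy)$.

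For a centered Gaussian vector $G\ne0$ of the plane, $\E\log|G|=\frac12\log\E|G|^2+O(1)$ with an absolute constant. This follows from Jensen's inequality on one side, and on the other by keeping only the coordinate with the larger variance. Hence
\[
L(y)=\frac12\log\frac{\sinh(2y)}{2y}+O(1)=|y|+o(|y|).
\]
Thus $L''$ has total mass $2$, and $\E[N(\cS)+N^*(\cS)]=2$.
\end{proof}

In the rest of this section the coefficients are Gaussian. The spectral measure may be any non-zero finite symmetric measure, since normalization does not affect the zeros. We write $M_n(\mu):=\E[\cN_n]/n$. The next lemma is proved in Section \ref{sec.app.low}.

\begin{lma}\label{lem.low}
For fixed $n$, $M_n(\mu)$ is a continuous function of $(\rho(0),\dots,\rho(n-1))$. For $n\ge2$, every $\mu$ and every $x$, we have $\E N(g_{n,x})\ge\sqrt{17}/4$.
\end{lma}

\subsection{Two local regimes}

We realize $c_k=\int_\T e^{-iku}W(du)$, where $W$ is a circular complex Gaussian noise with $\E|\int h\,dW|^2=2\int|h|^2d\mu$. Then
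\[
\sum_{k=1}^nc_ke^{ikx}=\int_\T D_n(x-u)W(du),\qquad D_n(v):=\sum_{k=1}^ne^{ikv}=\frac{e^{inv}-1}{1-e^{-iv}}.
\]
For $|z|\le R$ and $0<|v|\le\pi$, we have
\begin{equation}\label{eq.kernel}
|D_n(v+z/n)|\le C_R\min\Big(n,\frac1{|v|}\Big),\qquad
\left|D_n(v+z/n)-\frac{e^{inv+iz}-1}{1-e^{-iv}}\right|\le\frac{C_R}{|v|}\min\Big(1,\frac1{n|v|}\Big).
\end{equation}
Indeed, use the sum if $n|v|\le2R$ and the closed form otherwise. Denote by $|u-x|$ the distance on $\T$, and set
\[
B_n(x,\mu):=\frac1n\int_\T\min(n^2,|u-x|^{-2})\,\mu(du).
\]
Then, for $|z|\le R$,
\begin{equation}\label{eq.B}
\E|g_{n,x}(z)|^2\le C_RB_n(x,\mu),\qquad B_n(x,\mu)\le\frac{V(x)}n,\qquad\int_\T B_n(x,\mu)\,dx\le4\mu(\T).
\end{equation}
A sum of spectral measures corresponds to a sum of independent polynomials. A summand $\mu'$ may therefore be discarded in the limit of $g_{n,x}/\sigma_n$ whenever $B_n(x,\mu')=o(\sigma_n^2)$.

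\medskip
We now let the measure $\mu=\mu_n$ depend on $n$, and we let $n$ run through any sequence tending to infinity. The quantities $V=V_n$ and $\theta_n$ refer to $\mu_n$. We say that $x$ is
\begin{itemize}
\item of \emph{type I} if $g_{n,x}/\sigma_n$ converges in distribution to $\cS$ for some constants $\sigma_n>0$;
\item of \emph{type II} if $V_n(x)<\infty$ for large $n$ and, for every $K>0$,
\[
\int_{|u-x|\le K/n}\frac{\mu_n(du)}{|e^{ix}-e^{iu}|^2}=o(V_n(x)).
\]
\end{itemize}

\begin{lma}\label{lem.I}
Let $\mu$ be fixed. Every point of $\cG$ is of type II and almost every point of $\cP$ is of type I. For almost every $(x,y)\in\cP^2$, the processes $g_{n,x}$ and $g_{n,y}$ are asymptotically independent.
\end{lma}

\begin{proof}
The first assertion is dominated convergence. For the second we use the Fej\'er--Lebesgue argument, as in \cite{APP22}. For real $s,t$,
\begin{equation}\label{eq.cov}
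\E[g_{n,x}(s)g_{n,y}(t)]=\frac1n\,\Re\int_\T D_n(x-u+s/n)\overline{D_n(y-u+t/n)}\,\mu(du).
\end{equation}
For almost every $x$, the measure $\nu:=|\mu-\psi(x)\lambda|$ satisfies $\nu([x-r,x+r])=o(r)$. Hence $B_n(x,\nu)\to0$, by a dyadic decomposition, and $B_n(x,\mu)$ is bounded. By \eqref{eq.kernel}, when $y=x$ we may replace $\mu$ by $\psi(x)\lambda$ in \eqref{eq.cov}. The limit is $2\pi\psi(x)\sinc(s-t)$, and tightness follows from \eqref{eq.B}.

If $x\ne y$ are two such points, then for each $u$ one of the two kernels in \eqref{eq.cov} is $O(1)$. By the Cauchy--Schwarz inequality the covariance is $O(n^{-1/2})$.
\end{proof}

When $V(x)<\infty$ we define, choosing jointly measurable versions,
\[
\zeta_k(x):=\int_\T\frac{e^{-iku}}{1-e^{i(u-x)}}\,W(du),\qquad \chi_n(x):=2\cdot\mathbf 1_{\{|\zeta_n(x)|>|\Re\zeta_0(x)|\}} .
\]

\begin{lma}\label{lem.II}
We have $\E\chi_n(x)=\Phi(\theta_n(x))$. If $x$ is of type II, then
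\[
\E\big(\chi_n(x)-N(g_{n,x})\big)_+\to0,\qquad\E\big(2-\chi_n(x)-N^*(g_{n,x})\big)_+\to0 .
\]
\end{lma}

\begin{proof}
The pair $(\zeta_n,\zeta_0)/\sqrt{V_n}$ is circular Gaussian with variances $2$, and its correlation has modulus $\theta=\theta_n(x)$. After rotating $\zeta_n$, we can write it as $\sqrt{V_n}(X_1+iX_2)$ and $\Re\zeta_0$ as $\sqrt{V_n}(\theta X_1+\beta X_3)$, where $\beta=\sqrt{1-\theta^2}$ and the $X_j$ are independent standard Gaussian variables. The quadratic form $X_1^2-(\theta X_1+\beta X_3)^2$ has eigenvalues $\pm\beta$. This gives the value of $\E\chi_n$. It also shows that $|\zeta_n|\ne|\Re\zeta_0|$ almost surely, whatever $\theta\in[0,1]$.

Let $h_n\in\cH$ be given on $\R$ by $h_n(t):=V_n^{-1/2}\,\Re(e^{inx}\zeta_ne^{it}-\zeta_0)$. By the second bound in \eqref{eq.kernel}, for $|z|\le R$ and every $K$,
\[
\E\left|\sqrt{n/V_n}\,g_{n,x}(z)-h_n(z)\right|^2\le C_R\left(\frac1{V_n}\int_{|u-x|\le K/n}\frac{\mu_n(du)}{|e^{ix}-e^{iu}|^2}+\frac1{K^2}\right).
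\]
So the difference tends to zero in probability in $\cH$.

A function $r\cos(z+\phi)-c$ with $r>0$ and $r\ne|c|$ has exactly two zeros modulo $2\pi$. They are real and simple if $r>|c|$, and non-real otherwise. Thus $N(h_n)=\chi_n$ and $N^*(h_n)=2-\chi_n$. Every subsequence has a further subsequence along which the covariance of $(e^{inx}\zeta_n,\zeta_0)/\sqrt{V_n}$ converges. Along it, $(\sqrt{n/V_n}\,g_{n,x},h_n)$ converges in distribution to $(h,h)$, where $h$ is almost surely of the same form. By Skorokhod's representation and Lemma \ref{lem.count}, both positive parts in the statement tend to zero in probability. They are bounded by $2$.
\end{proof}

\begin{prop}\label{prop.global}
Let $E_1,E_2$ be disjoint measurable sets, almost all of whose points are respectively of type I and of type II. With $r:=2\pi-\lambda(E_1\cup E_2)$,
\[
\frac{\sqrt{17}}{8\pi}\,r-o(1)\le M_n(\mu_n)-\frac{\lambda(E_1)}{\pi\sqrt3}-\frac1{2\pi}\int_{E_2}\Phi(\theta_n(x))\,dx\le\frac r\pi+o(1).
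\]
\end{prop}

\begin{proof}
Put $E:=E_1\cup E_2$, $m_n:=2/\sqrt3$ on $E_1$ and $m_n:=\Phi(\theta_n)$ on $E_2$. For almost every $x\in E$,
\[
\liminf_n\big(\E N(g_{n,x})-m_n(x)\big)\ge0,\qquad\liminf_n\big(\E N^*(g_{n,x})-2+m_n(x)\big)\ge0 .
\]
On $E_1$ this follows from Lemmas \ref{lem.count} and \ref{lem.sinc} and Fatou's lemma. On $E_2$ it is Lemma \ref{lem.II}. Both expressions are at least $-2$, so Fatou's lemma allows us to integrate them over $E$. The first inequality, the equality in \eqref{eq.count} and Lemma \ref{lem.low} on $\T\setminus E$ give the lower bound. The second one and the inequality in \eqref{eq.count} give
\[
M_n(\mu_n)\le2-\frac1{2\pi}\int_E(2-m_n)+o(1)=\frac1{2\pi}\int_Em_n+\frac r\pi+o(1).\qedhere
\]
\end{proof}

The estimate in Theorem \ref{thm.general} is the case $\mu_n=\mu$, $E_1=\cP$, $E_2=\cG$. Its last assertion is Lemma \ref{lem.marc} of the Appendix.

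\subsection{The formula and the limit law}

We prove Theorem \ref{thm.main}. Under \eqref{H}, $\cG=\{\psi=0\}$ up to a negligible set, and Theorem \ref{thm.general} reads
\begin{equation}\label{eq.excess}
M_n(\mu)=\ell(\psi)+\frac1{2\pi}\int_\cG\big(\Phi(\theta_n(x))-\sqrt2\big)\,dx+o(1).
\end{equation}
The integrand is non-negative, which proves the lower bound. If $\lambda(\cG)=0$ there is nothing more to prove, so we assume $\lambda(\cG)>0$.

\step{Step 1: the condition $\rho(n)\to0$ is sufficient}
By density of the trigonometric polynomials, this condition implies
\begin{equation}\label{eq.raj}
\int_\T e^{-inu}h(u)\,\mu(du)\to0\qquad\text{for all }h\in L^1(\mu).
\end{equation}
Hence $\theta_n\to0$ on $\cG$, and \eqref{eq.excess} gives \eqref{eq.formula}.

\step{Step 2: the condition $\rho(n)\to0$ is necessary}
Assume \eqref{eq.formula}. Every subsequence has a further subsequence along which $e^{-inu}$ converges weak-$*$ in $L^\infty(\mu)$, to some $h$ with $|h|\le1$. Along it $\theta_n$ converges everywhere on $\cG$. By \eqref{eq.excess} and the strict monotonicity of $\Phi$, the limit vanishes almost everywhere. That is,
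\[
\int_\T\frac{h(u)\,\mu(du)}{|e^{ix}-e^{iu}|^2}=0\qquad\text{for almost every }x\in\cG .
\]
The function $H(w):=\int e^{iu}h(u)(e^{iu}-w)^{-2}\mu(du)$ is holomorphic off the unit circle. If $w\to e^{ix}$ non-tangentially from either side, then $|e^{iu}-w|\ge c|e^{iu}-e^{ix}|$ for all $u$. For $x\in\cG$, dominated convergence shows that $H(w)$ tends to $-e^{-ix}$ times the last integral.

Privalov's uniqueness theorem \cite[Chapter III]{Koo98} states that a holomorphic function in the disc with non-tangential limit zero on a set of positive measure vanishes identically. Applied to $H(w)$ and $H(1/w)$, it shows that all Fourier coefficients of $h\mu$ of non-zero index vanish. So $h\mu=c\lambda$ for a constant $c$, and $|c|\lambda\le\mu$. Since $V$ is finite somewhere, $c=0$. Therefore $\rho(n)\to\int h\,d\mu=0$ along the subsequence, and hence along the whole sequence.

\step{Step 3: convergence in distribution}
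Set
\[
\Xi_n:=\frac{\lambda(\cP)}{\pi\sqrt3}+\frac1{2\pi}\int_\cG\chi_n(x)\,dx .
\]
By the asymptotic independence in Lemma \ref{lem.I}, for each $K$ the variable $\int_\cP(N(g_{n,x})\wedge K)dx$ converges in $L^2$ to $\lambda(\cP)\,\E[N(\cS)\wedge K]$. Combining this with \eqref{eq.count} and Lemma \ref{lem.II}, and letting $K\to\infty$, we get $\E(\Xi_n-\cN_n/n)_+\to0$. By Theorem \ref{thm.general}, $\E[\Xi_n-\cN_n/n]\to0$. Thus $\Xi_n-\cN_n/n\to0$ in $L^1$.

Assume now $\rho(n)\to0$. The fields $\zeta_n$ and $\zeta_0$ on $\cG$ have the same law, and their cross-covariances tend to zero by \eqref{eq.raj}. Let $\zeta'$ be an independent copy of $\zeta_0$. By Fubini's theorem and dominated convergence, all moments of the bounded variables $\Xi_n$ converge to those of
\begin{equation}\label{eq.law}
\Xi:=\frac{2\pi-\lambda(\{\psi=0\})}{\pi\sqrt3}+\frac1\pi\,\lambda\big(\{x\in\cG:\ |\zeta_0(x)|>|\Re\zeta'(x)|\}\big).
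\end{equation}
Hence $\cN_n/n$ converges in distribution to $\Xi$.

Finally, let $c_0=\int dW$. For $x\in\cG$ we have $\Re\,\E[\zeta_0(x)\overline{c_0}]=1$. So $c_0=\beta\zeta_0(x)+c'$, where $\beta\ne0$ and $c'$ is centered and independent of $(\zeta_0(x),\zeta'(x))$. Since $r\mapsto\Prob(|\Re\zeta'(x)|<r)$ is strictly increasing, the indicator of $\{|\zeta_0(x)|>|\Re\zeta'(x)|\}$ has positive covariance with $|c_0|^2$. Integrating over $\cG$ gives $\operatorname{Cov}(\Xi,|c_0|^2)>0$, so $\Xi$ is not constant. \qed

\subsection{Optimality of the Lipschitz threshold}

We prove Theorem \ref{thm.sharp}, identifying a density with the associated measure. The building blocks are the combs
\[
\kappa(x):=h\left(1-\frac{\dist(Qx,2\pi\Z)}\eta\right)_+,\qquad Q\in\mathbb N,\quad h>0,\quad 0<\eta<1 .
\]
Such a comb is even and Lipschitz. Its support has measure $2\eta$, and its mass $m=h\eta$ is shared equally by $Q$ teeth. Its Fourier coefficients vanish for $0<|k|<Q$. In degree $n\le Q$, it therefore produces the same polynomial as independent coefficients of variance $m$.

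\step{Step 1: adding one comb}
Let $\psi_0\not\equiv0$ be even, non-negative and Lipschitz, and let $\cP,\cG,V_0$ refer to $\psi_0$. Since \eqref{H} holds, $\cP\cup\cG$ has full measure. Let $\kappa_Q$ be the comb with
\[
\eta:=\big(Q\,\omega(1/Q)\big)^{-1/4},\qquad h:=\eta\,\omega(\eta/Q).
\]
As $Q\to\infty$ we have $\eta\to0$, $h\to0$ and $m\to0$. By concavity of $\omega$,
\[
|\kappa_Q(x)-\kappa_Q(y)|\le h\min(1,Q|x-y|/\eta)\le\eta\,\omega(|x-y|),\qquad Qm\ge\eta^3Q\,\omega(1/Q)=\eta^{-1}\to\infty .
\]
We let $Q$ run through a sequence so sparse that $\sum(\eta^{1/4}+m)<\infty$, and we examine $\psi_0+\kappa_Q$ in two degrees.

\smallskip
\emph{Degree $n=Q$.} The comb acts as independent coefficients of variance $m\to0$. It is negligible on $\cP$. On $\cG$ it dominates, since $B_n(x,\psi_0)\le V_0(x)/Q=o(m)$. Almost every point is thus of type I, and Proposition \ref{prop.global} gives
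\begin{equation}\label{eq.down}
M_Q(\psi_0+\kappa_Q)\to2/\sqrt3 .
\end{equation}

\emph{Degree $n=Q\lceil\eta^{-1/2}\rceil$.} By \eqref{eq.B} and $\sum m<\infty$, we have $B_n(x,\kappa_Q)\to0$ almost everywhere. So almost every point of $\cP$ is of type I. By the Borel--Cantelli lemma, almost every $x$ satisfies $\dist(Qx,2\pi\Z)\ge\eta^{1/4}$ for large $Q$, and then $n\dist(x,\operatorname{supp}\kappa_Q)\to\infty$. The tooth nearest to $x$ gives $V_n(x)\ge Qm/4\pi^2\to\infty$, whereas $\psi_0$ contributes only $V_0(x)$. Hence almost every $x\in\cG$ is of type II. On the support of the comb, $|e^{-inu}-1|\le\eta\lceil\eta^{-1/2}\rceil\to0$, so $\theta_n(x)\to1$. Proposition \ref{prop.global} gives
\begin{equation}\label{eq.up}
M_n(\psi_0+\kappa_Q)\to U(\psi_0).
\end{equation}

By Lemma \ref{lem.low}, $t\mapsto M_n(\psi_0+t\kappa_Q)$ is continuous on $[0,1]$. By Theorem \ref{thm.main}, its value at $t=0$ tends to $\ell(\psi_0)\in[2/\sqrt3,U(\psi_0)]$. Together with \eqref{eq.down} and \eqref{eq.up}, the intermediate value theorem yields the following. Given $\delta>0$ and $y\in[2/\sqrt3,U(\psi_0)]$, there exist an arbitrarily large $n$ and an even Lipschitz function $\kappa\ge0$ such that
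\begin{equation}\label{eq.onestep}
|M_n(\psi_0+\kappa)-y|<\delta,\qquad\kappa\le\delta,\qquad\lambda(\{\kappa>0\})\le\delta,\qquad|\kappa(u)-\kappa(v)|\le\delta\,\omega(|u-v|).
\end{equation}

\step{Step 2: proof of the first assertion}
Start from a density $\psi_0$ as above with $\lambda(\{\psi_0=0\})=a$, and let $(\tau_j)$ be dense in $[0,1]$. Apply \eqref{eq.onestep} to $\psi_{j-1}$, with $\delta=\delta_j$ and
\[
y=y_j:=(1-\tau_j)\frac2{\sqrt3}+\tau_jU(\psi_{j-1}).
\]
This gives $n_j>n_{j-1}$ and $\psi_j:=\psi_{j-1}+\kappa^{(j)}$. We take $\delta_1<\varepsilon/2$ and $\delta_{j+1}\le\delta_j/2$. By Lemma \ref{lem.low}, we can also take $\delta_{j+1}$ so small that adding to $\psi_j$ any even function with values in $[0,2\delta_{j+1}]$ changes $M_{n_j}$ by less than $1/j$.

The limit $\psi$ of the $\psi_j$ has modulus of continuity $O(\omega)$. Its zero set is the decreasing intersection of those of the $\psi_j$. Therefore $|\lambda(\{\psi=0\})-a|<\varepsilon$ and $U(\psi_j)\to U(\psi)$. Since $M_{n_j}(\psi)-y_j\to0$, every point of $[2/\sqrt3,U(\psi)]$ is a limit point. It remains to normalize $\psi$.

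\step{Step 3: proof of the second assertion}
We may assume $\varepsilon<1$. Let $\kappa_j$ be the comb with $Q=2^j$, $h=j^{-2}$ and $\eta_j=\varepsilon j^{-2}/4$, whose mass is $m_j=\varepsilon j^{-4}/4$. The function $\psi:=\sum_{j\ge1}\kappa_j$ is continuous and $\lambda(\{\psi>0\})<\varepsilon$. Almost every point of $\{\psi>0\}$ is of type I by Lemma \ref{lem.I}. To treat the zero set, let $J:=\lceil\log_2n\rceil$ and split the combs in three groups.
\begin{itemize}
\item Those with $j\ge J$ act as independent coefficients of variance $\sigma_n^2:=\sum_{j\ge J}m_j\asymp J^{-3}$.
\item Those with $J-\sqrt J\le j<J$ have total mass $O(J^{-7/2})$. By \eqref{eq.B}, their contribution to $B_n/\sigma_n^2$ tends to zero in $L^1(\T)$.
\item Almost every $x\in\{\psi=0\}$ lies outside all the supports, and satisfies $\dist(2^jx,2\pi\Z)\ge2\eta_j$ for large $j$. For such $j$, summing over the teeth shows that $\kappa_j$ contributes at most $Cm_j2^j\eta_j^{-2}=O(2^j)$ to $V(x)$. By \eqref{eq.B}, the combs with $j<J-\sqrt J$ contribute $O(2^{-\sqrt J})=o(\sigma_n^2)$ to $B_n$ at $x$.
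\end{itemize}
Every subsequence therefore has a further subsequence along which almost every point is of type I. By Proposition \ref{prop.global}, $M_n(\psi)\to2/\sqrt3$. \qed

\section{A Salem--Zygmund theorem for stationary sequences}\label{sec.SZ}

Let $T$ be an invertible ergodic transformation preserving $\Prob$, and let $\cF_k=T^{-k}\cF_0$, $k\in\Z$, be an increasing filtration. Let $c_0\in L^2(\cF_{+\infty})$ satisfy $\E[c_0\,|\,\cF_{-\infty}]=0$, and set $c_k:=c_0\circ T^k$. With $\pi_k:=\E[\,\cdot\,|\cF_k]-\E[\,\cdot\,|\cF_{k-1}]$ and $d_j:=\pi_0c_j$, we have the orthogonal expansion $c_k=\sum_{j\in\Z}d_j\circ T^{k-j}$. Following \cite{PW10}, we define
\[
\Delta(x):=\sum_{j\in\Z}d_je^{ijx}\in L^2(\Prob\otimes\lambda),\qquad\sigma^2(x):=\tfrac12\E|\Delta(x)|^2 .
\]
Let $X$ be uniformly distributed on a fixed interval $I\subset[0,2\pi]$, with law $\Prob_X$ and expectation $\E_X$.

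\begin{thm}\label{thm.SZ}
$\Prob$-almost surely, under $\Prob_X$, the process $g_{n,X}$ converges in distribution in $\cH$ to $\sigma(X)\cS$, where $\cS$ is independent of $X$.
\end{thm}

Statements of this type originate in \cite{SZ54}. Functional versions were proved in \cite{AP21} for i.i.d.\ coefficients and in \cite{APP22} for Gaussian ones. The limit theorems of \cite{PW10} hold under the present assumptions, but for the law of the coefficients and not for almost every realization. In Step 3 below we use the product device of Salem and Zygmund, adapted to martingales by McLeish \cite{McL74}.

\begin{proof}
By Parseval's identity,
\begin{equation}\label{eq.parseval}
\E_X|g_{n,X}(z)|^2\le C_I\,e^{2|z|}\,\frac1n\sum_{k=1}^n|c_k|^2 .
\end{equation}
Birkhoff's theorem then gives tightness, almost surely. Fix finitely many rational numbers $t_p,\alpha_p$, and set $h(v):=\sum_p\alpha_pe^{it_pv}$ and
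\[
Z_n(x):=\sum_p\alpha_pg_{n,x}(t_p)=\frac1{\sqrt n}\,\Re\sum_{k=1}^nc_ke^{ikx}h(k/n),\qquad\phi(x):=\exp\Big(-\frac{\sigma^2(x)}2\int_0^1|h|^2\Big).
\]
Since $\int_0^1|h|^2=\sum_{p,q}\alpha_p\alpha_q\sinc(t_p-t_q)$, it is enough to prove that
\begin{equation}\label{eq.target}
\E_X[e^{iZ_n(X)}]\to\E_X[\phi(X)]\qquad\text{almost surely.}
\end{equation}

\step{Step 1: reduction to bounded martingale differences}
Keep finitely many of the $d_j$, truncate them, and apply $\pi_0$ again. This produces a sequence $c'_k$ of the same form, with $\|c_0-c_0'\|_2$ arbitrarily small, whose $d'_j$ are bounded and vanish for $|j|>m$. By Parseval's identity and Birkhoff's theorem, almost surely,
\[
\limsup_n\E_X|Z_n(X)-Z'_n(X)|\le C\|c_0-c_0'\|_2,\qquad\E_X|\sigma(X)-\sigma'(X)|\le C\|c_0-c'_0\|_2 .
\]
So we may assume that the $d_j$ themselves are bounded and vanish for $|j|>m$. Constants now depend on $m$, $h$, $I$ and the bound. Put
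\[
\Delta_l(x):=\Delta(x)\circ T^l,\qquad\xi_l(x):=\Re\big(\Delta_l(x)e^{ilx}h(l/n)\big).
\]
Changing the index $k$ to $l=k-j$ and using that $h$ is Lipschitz, we obtain
\[
Z_n(x)=\frac1{\sqrt n}\sum_{l=1}^n\xi_l(x)+O(n^{-1/2}).
\]
For fixed $x$ and $n$, the $\xi_l(x)$ are bounded martingale differences. As a function of $x$, $\xi_l$ is a trigonometric polynomial whose frequencies are within $m$ of $\pm l$.

\step{Step 2: the quadratic variation}
We have
\[
Q_n(x):=\frac1n\sum_{l=1}^n\xi_l(x)^2=\frac1{2n}\sum_{l=1}^n|\Delta_l(x)|^2|h(l/n)|^2+\frac1{2n}\,\Re\sum_{l=1}^n\Delta_l(x)^2e^{2ilx}h(l/n)^2 .
\]
Apply Birkhoff's theorem and summation by parts to the finitely many Fourier coefficients of $|\Delta|^2$. Almost surely, the first term converges to $\sigma^2(x)\int_0^1|h|^2$ uniformly in $x$. The $l$-th summand of the second term has frequencies within $2m$ of $2l$, so this term is $O(n^{-1/2})$ in $L^2(\T)$.

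\step{Step 3: the product martingale}
Set $\Pi_k(x):=\prod_{l\le k}(1+i\xi_l(x)/\sqrt n)$ for $0\le k\le n$. These products are uniformly bounded. Since $e^{iy}=(1+iy)e^{-y^2/2+O(|y|^3)}$ for small $y$, we have $e^{iZ_n}=\Pi_ne^{-Q_n/2}+O(n^{-1/2})$. By Step 2, almost surely,
\[
\E_X[e^{iZ_n}]=\E_X[\phi]+Y_n+o(1),\qquad Y_n:=\E_X[(\Pi_n-1)\phi]=\frac i{\sqrt n}\sum_{l=1}^n\E_X[\Pi_{l-1}\phi\,\xi_l].
\]
As $\phi$ is deterministic, the last summands are martingale differences, hence orthogonal.

Cut $\{1,\dots,n\}$ into consecutive blocks of length $b:=\lceil\sqrt n\rceil$, the last one possibly shorter. Let $l'+1$ be the first index of the block containing $l$. The martingale property gives $\E|\Pi_{l-1}(x)-\Pi_{l'}(x)|^2\le Cb/n$. For $G\in L^2(\T)$, the location of the frequencies of $\xi_l$ and Bessel's inequality give $\sum_l|\E_X[G\xi_l]|^2\le C\|G\|_2^2$. Using this on each block with $G=\Pi_{l'}\phi$, we get
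\[
\E|Y_n|^2\le\frac2n\sum_{l=1}^n\E\big|\E_X[\Pi_{l'}\phi\,\xi_l]\big|^2+\frac{Cb}n\le C\Big(\frac1b+\frac bn\Big)=O(n^{-1/2}).
\]
By the Borel--Cantelli lemma, \eqref{eq.target} holds along the cubes. If $q^3\le n<(q+1)^3$, Parseval's identity and the boundedness of the $c_k$ give $\E_X|Z_n-Z_{q^3}|^2=O(1/q)$. Hence \eqref{eq.target} holds along all integers.
\end{proof}

A component with singular spectrum does not affect this limit.

\begin{lma}\label{lem.sing}
Let $(c_k)$ be any centered, strictly stationary, square integrable sequence with singular spectral measure. Almost surely, $g_{n,X}\to0$ in $\cH$ in $\Prob_X$-probability.
\end{lma}

\begin{proof}
Let $J_n(x):=\frac1n|\sum_{k\le n}c_ke^{ikx}|^2$. By Birkhoff's theorem, each Fourier coefficient of $J_n$ converges almost surely and in $L^1$. So $J_n\lambda/2\pi$ almost surely converges weakly to a random measure $\nu$, whose mean is the spectral measure. In particular $\nu$ is almost surely carried by a fixed negligible set.

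If $O$ is an open set containing this set, then $\limsup_n\int_{\T\setminus O}J_n\le2\pi\nu(\T\setminus O)=0$. As $\lambda(O)$ can be arbitrarily small, $f_n\to0$ in measure. The same is true of $f_n(\cdot+t/n)$ for each real $t$. Tightness follows from \eqref{eq.parseval}, and every limit point is zero.
\end{proof}

\section{From the local limit to the almost sure asymptotics}\label{sec.nodal}

\begin{prop}\label{prop.transfer}
Let $f_n$ be real trigonometric polynomials of degree at most $n$, random or not, and let $X$ be independent and uniform on $\T$. Assume that $g_{n,X}$ converges in distribution in $\cH$ to $\sigma\cS$, where $\sigma$ is independent of $\cS$ and $\sigma>0$ almost surely. Then $\E[\cN_n]/n\to2/\sqrt3$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem.count} and \ref{lem.sinc} and Fatou's lemma,
\[
\liminf_n\E N(g_{n,X})\ge\frac2{\sqrt3},\qquad\liminf_n\E N^*(g_{n,X})\ge2-\frac2{\sqrt3}.
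\]
By \eqref{eq.count}, the first expectation equals $\E[\cN_n]/n$ and the sum of the two is at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.as}]
We first check that the conclusion of Theorem \ref{thm.SZ} holds, with $\sigma>0$ almost everywhere.

In case (b), we use the shift and the natural filtration. Then $d_j=0$ for $j<0$, and some $d_{j_0}$ is non-zero. The function $x\mapsto\E[\Delta(x)\overline{d_{j_0}}]$ is a non-zero element of the Hardy space $H^2$. It is therefore non-zero almost everywhere, and so is $\sigma$.

In case (a), the statement depends only on the law of the sequence. We may thus write $c_k=c'_k+c''_k$, where the summands are independent and correspond to $\psi\lambda$ and $\mu_s$. Expand $\sqrt{2\pi\psi(x)}=\sum_j\beta_je^{ijx}$, with $\beta_j$ real, and realize
\[
c'_k=\sum_{j\in\Z}\beta_j(\varepsilon_{k-j}-i\varepsilon'_{k-j})
\]
with independent standard Gaussian variables $\varepsilon_k,\varepsilon_k'$. Theorem \ref{thm.SZ} applies to $c'$ and the filtration of these variables, with $\sigma^2=2\pi\psi$. Lemma \ref{lem.sing} disposes of $c''$.

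Now fix a realization for which the convergence holds for $[0,2\pi]$ and for all its subintervals with rational endpoints. Proposition \ref{prop.transfer}, applied to this deterministic sequence, gives $\cN_n/n\to2/\sqrt3$. Let $I$ be an interval, and let $I'$ be a closed interval with rational endpoints in its interior. For large $n$, the proof of \eqref{eq.count} gives $\cN(f_n,I)/n\ge\frac1{2\pi}\int_{I'}N(g_{n,x})dx$. By Fatou's lemma, and letting $I'$ increase to $I$,
\[
\liminf_n\frac{\cN(f_n,I)}n\ge\frac{\lambda(I)}{\pi\sqrt3}.
\]
The same bound on the complement of $I$, together with the limit of the total number, gives the matching upper bound.
\end{proof}

\begin{rmk}
Proposition \ref{prop.transfer} also applies to triangular arrays. For $O(n^\gamma)$-dependent arrays with $2+\eta$ moments, satisfying Conditions (A.1)--(A.3) of \cite{ANP24}, Section 2 of that paper proves the convergence of $g_{n,X}$ on $[0,2\pi]$ whenever $\gamma<\eta/(2+2\eta)$. By \eqref{eq.parseval} and analyticity, it holds in $\cH$. Thus $\E[\cN_n]/n\to2/\sqrt3$ in this whole range. The range obtained in \cite{ANP24} is $\gamma<\eta/(10+14\eta)$, and the larger one is suggested there.
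\end{rmk}

\section{Appendix}

\subsection{A Marcinkiewicz integral}

The following is a version for measures of Marcinkiewicz's classical theorem on the distance function, see \cite[Chapter I, \S2]{Ste70}.

\begin{lma}\label{lem.marc}
If $V(x)<\infty$, then $\mu([x-t,x+t])=o(t^2)$. Conversely, $V(x)<\infty$ at almost every point $x$ where $\mu([x-t,x+t])=O(t^2)$.
\end{lma}

\begin{proof}
The first assertion is dominated convergence. For the second, it suffices to consider the closed sets
\[
F:=\{x:\ \mu((x-t,x+t))\le Kt^2\text{ for all }t>0\},\qquad K\in\mathbb N,
\]
which we may assume non-empty. Covering $F$ by $O(1/t)$ intervals of radius $t$ centered in $F$ shows that $\mu(F)=0$. Let $\delta(u):=\dist(u,F)$. For each component $J$ of the complement of $F$ we have $\mu(\{u\in J:\delta(u)<t\})\le2Kt^2$. Hence
\[
\int_J\frac{\mu(du)}{\delta(u)}\le\sum_{j\ge0}\frac{2K(2^{-j}\lambda(J))^2}{2^{-j-1}\lambda(J)}=8K\lambda(J).
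\]
Since $\int_F|x-u|^{-2}dx\le2/\delta(u)$, Fubini's theorem gives $\int_FV(x)\,dx<\infty$.
\end{proof}

\subsection{Proof of Lemma \ref{lem.low}}\label{sec.app.low}

Let $s_n(t):=\sin(nt/2)/\sin(t/2)$, and let $\gamma(x)$ be the function $u\mapsto s_n(x-u)$, seen in the real space $L^2([0,2\pi),\mu)$. By \eqref{eq.cov},
\[
\E[f_n(x)f_n(y)]=\frac1n\cos\Big(\frac{n+1}2(x-y)\Big)\langle\gamma(x),\gamma(y)\rangle .
\]
The variance of $f_n$ is a non-zero trigonometric polynomial, so it vanishes at finitely many points at most. Away from them, the real zeros of $f_n$ are almost surely simple by Bulinskaya's lemma. At such a point $x$, the measure $\mu$ is carried by the zeros of $s_n(x-\cdot)$, which are simple. Then $\E[f_n'(x)^2]=\|\gamma'(x)\|^2/n>0$, and $x$ is almost surely a simple zero too. For fixed $n$ the counts are bounded and the law of $f_n$ depends continuously on $(\rho(0),\dots,\rho(n-1))$. By Lemma \ref{lem.count}, $\E N(g_{n,x})$ and $M_n(\mu)$ are continuous functions of this vector.

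To prove the lower bound, we may therefore add a small multiple of $\lambda$ to $\mu$ and assume that $\gamma$ does not vanish. Let $\hat\gamma:=\gamma/\|\gamma\|$. By the Kac--Rice formula, in the form given in \cite{EK95}, the intensity of the real zeros is
\[
\frac1\pi\sqrt{\frac{(n+1)^2}4+\|\hat\gamma'(x)\|^2}.
\]
With $h:=2\pi/n$, the addition formula for the sine gives
\[
s_n(t)s_n(t+h)+s_n(t)s_n(t-h)+2\cos(h/2)\,s_n(t+h)s_n(t-h)=0 .
\]
For $n\ge2$, the three scalar products between $\gamma(x-h)$, $\gamma(x)$ and $\gamma(x+h)$ thus cannot all be positive. So the spherical curve $\hat\gamma$ has length at least $\pi/2$ on every interval of length $2h$. By Minkowski's inequality, such an interval contains on average at least
\[
\frac1\pi\sqrt{(2\pi)^2+(\pi/2)^2}=\frac{\sqrt{17}}2
\]
zeros. Since $\varphi=\frac1{8\pi}\int_{-4\pi}^0\mathbf 1_{[s,s+4\pi)}\,ds$, we conclude that $\E N(g_{n,x})\ge\sqrt{17}/4$. \qed

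\end{document}
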